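\documentclass{amsart}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\calO}{\mathcal{O}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\scrB}{\mathscr{B}}
\newcommand{\scrI}{\mathscr{I}}
\newcommand{\scrU}{\mathscr{U}}
\newcommand{\gra}{\mathfrak{a}}
\newcommand{\grc}{\mathfrak{c}}
\newcommand{\grd}{\mathfrak{d}}
\newcommand{\grk}{\mathfrak{k}}
\newcommand{\grn}{\mathfrak{n}}
\newcommand{\grp}{\mathfrak{p}}
\newcommand{\grB}{\mathfrak{B}}
\newcommand{\wcO}{\widehat{\mathcal{O}}}
\newcommand{\whB}{\widehat{B}}
\newcommand{\whD}{\widehat{D}}
\newcommand{\whF}{\widehat{F}}
\newcommand{\whK}{\widehat{K}}
\newcommand{\whO}{\widehat{O}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\bsh}{\backslash}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Emb}{Emb}
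\DeclareMathOperator{\REmb}{REmb}
\DeclareMathOperator{\Mass}{Mass}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Nr}{Nr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\WSG}{WSG}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[A short proof of the spinor type number formula]{A short proof of the
spinor type number formula for totally definite quaternion orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\calO$ be a residually unramified order in a totally definite quaternion
algebra over a totally real field $F$. Lin and Xue found a formula for the
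number of types in the spinor genus of $\calO$, and proved it by means of optimal
spinor selectivity theory. We give a short proof of the full formula that uses
only textbook facts. The local input from selectivity theory is replaced by one
congruence between discriminants, and the global part consists of orbit counts.
The same argument proves their divisibility theorems. It also shows that two of
them, including the divisibility of the traces of Brandt matrices by $h(F)$, hold
for every order.
\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real number field $F$ with ring of integers $O_F$, a totally
definite quaternion $F$-algebra $D$, and an $O_F$-order $\calO$ in $D$ of reduced
discriminant $\grd(\calO)$. A subscript $\grp$ denotes completion at a finite
place of $F$, and a hat denotes the tensor product with $\widehat{\mathbb Z}$. We
write $\Nr$ for the reduced norm, $\calN(\cdot)$ for the normalizer of an order,
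and $F_+^\times$ for the group of totally positive elements. The \emph{genus} of
$\calO$ consists of the orders $\calO_x\coloneqq D\cap x\wcO x^{-1}$ with
$x\in\whD^\times$, and their isomorphism classes are called \emph{types}. The
right ideal classes and the types form the sets
\[
\Cl(\calO)=D^\times\bsh\whD^\times/\wcO^\times,\qquad
\Tp(\calO)=D^\times\bsh\whD^\times/\calN(\wcO),
\]
whose cardinalities are the class number $h(\calO)$ and the type number
$t(\calO)$.

Formulas for $t(\calO)$ go back to Eichler \cite{Eichler}. After work of Pizer
\cite{Pizer}, Vign\'eras \cite{Vigneras} and others, K\"orner \cite{Korner}
obtained one for arbitrary orders. Lin and Xue \cite{LX} refined K\"orner's
formula so that it counts the types in one spinor genus, under the assumption
that $\calO$ is residually unramified (Definition~\ref{defn:ru}). Every Eichler
order has this property. The purpose of the present paper is to give a simpler
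proof of their formula.

\begin{defn}[cf.~\cite{Brz-spinor,LX}]
The \emph{spinor genus group} and the \emph{wide spinor genus group} of $\calO$
are
\[
\SG(\calO)\coloneqq\whF^\times/F_+^\times\Nr(\calN(\wcO)),\qquad
\WSG(\calO)\coloneqq\whF^\times/F^\times\Nr(\calN(\wcO)).
\]
The \emph{spinor genus} of $\calO$ consists of the orders $\calO_x$ for which
$\Nr(x)$ is trivial in $\SG(\calO)$. The number of types in it is the
\emph{spinor type number} $t_\sg(\calO)$.
\end{defn}

Since $\Nr(D^\times)=F_+^\times$, this agrees with the usual definition of the
spinor genus by conjugation under $D^\times\ker(\Nr\colon\whD^\times\to\whF^\times)$.

We state the divisibility results first, as they need less notation. Let $h(F)$
and $h^+(F)$ be the wide and narrow class numbers of $F$, and let
$\grB(\calO,\grn)$ be the Brandt matrix of a nonzero ideal $\grn\subseteq O_F$.
Its trace for $\grn=O_F$ is $h(\calO)$.

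\begin{thm}\label{thm:div}
\begin{enumerate}[label=\upshape(\roman*),leftmargin=*]
\item For every order $\calO$, the number $\abs{\WSG(\calO)}$ divides $t(\calO)$,
and $h(F)$ divides $\Tr\grB(\calO,\grn)$.
\item If $\calO$ is residually unramified and $D$ ramifies at a finite place,
then $\abs{\SG(\calO)}$ divides $t(\calO)$, and $h^+(F)$ divides
$\Tr\grB(\calO,\grn)$.
\end{enumerate}
\end{thm}

For residually unramified orders this is \cite[Theorems~1.3 and 1.4]{LX}. Part
(i) removes that hypothesis.

We now describe the terms of the formula. A \emph{pointed CM order} is a pair
$(B,\lambda)$, where $B$ is an $O_F$-order in a CM-extension $K/F$ and
$\lambda\in B\smallsetminus O_F$. Its \emph{optimal} and \emph{restricted
optimal} embeddings into an order $\calO'\subset D$ form the sets
\begin{align*}
\Emb(B,\calO')&\coloneqq\{F\text{-embeddings }\varphi\colon K\to D\mid
 \varphi^{-1}(\calO')=B\},\\
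\REmb((B,\lambda),\calO')&\coloneqq\{\varphi\in\Emb(B,\calO')\mid
 \varphi(\lambda)\in\calN(\calO')\}.
\end{align*}
The same definitions apply locally, and $n_\grp(B,\lambda)$ denotes the number of
$\calO_\grp^\times$-conjugacy classes in $\REmb((B_\grp,\lambda),\calO_\grp)$. Put
$h(B)\coloneqq\abs{\Pic(B)}$ and
\[
w(B)\coloneqq[B^\times:O_F^\times],\qquad
w_x\coloneqq[\calO_x^\times:O_F^\times],\qquad
\Mass(\calO)\coloneqq\sum_{[x]\in\Cl(\calO)}\frac1{w_x}.
\]
Two further symbols take values in $\{0,1\}$. We have $\Delta(B,\calO)=1$ exactly
when $B$ embeds optimally into some order in the spinor genus of $\calO$. We have
$s(B,\calO)=1$ exactly when $K$ lies in the class field of $F$ attached to
$F_+^\times\Nr(\calN(\wcO))$.

A locally principal integral ideal of an order $\Lambda$ is \emph{primitive} if
it lies in $\grp\Lambda$ for no prime $\grp$ of $F$. Let $\nu(\calO)$ be the set
of reduced norms of primitive two-sided $\calO$-ideals. Choose
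\begin{itemize}[leftmargin=*]
\item a set $\scrI\ni O_F$ of integral ideals representing $\Cl(O_F)$;
\item a set $\scrU$ representing the totally positive units modulo
$O_F^{\times2}$;
\item for each $(\gra,\wp)\in\scrI\times\nu(\calO)$, a totally positive generator
$\beta_{(\gra,\wp)}$ of $\gra^2\wp$, if there is one.
\end{itemize}
Let $\scrB$ be a set of representatives for the isomorphism classes of pointed CM
orders $(B,\lambda)$ such that, for some such pair $(\gra,\wp)$,
\begin{equation}\label{eq:B}
\gra^{-1}\lambda B\text{ is a primitive $B$-ideal}\qquad\text{and}\qquad
\Nm_{K/F}(\lambda)\in\scrU\beta_{(\gra,\wp)}.
\end{equation}
This is the set of \cite[Proposition~3.6]{LX}. It is finite: there are finitely
many possible norms, the norm of $\lambda$ bounds its trace at every real place,
and finitely many orders of $K$ contain $\lambda$.

\begin{thm}[{Lin--Xue \cite[Theorems~1.6 and 5.1]{LX}}]\label{thm:main}
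Suppose that $\calO$ is residually unramified. Let $\omega(\calO)$ count the
primes dividing $\grd(\calO)$, and set
$C(\calO)\coloneqq2^{\omega(\calO)}h(F)\abs{\SG(\calO)}$. Then
\begin{equation}\label{eq:main}
t_\sg(\calO)=\frac1{C(\calO)}\Big(\Mass(\calO)+\frac12\sum_{(B,\lambda)\in\scrB}
\frac{2^{s(B,\calO)}\Delta(B,\calO)h(B)}{w(B)}
\prod_{\grp\mid\grd(\calO)}n_\grp(B,\lambda)\Big).
\end{equation}
If $D$ ramifies at a finite place, then the formula also holds with the factor
$2^{s(B,\calO)}\Delta(B,\calO)$ deleted, and every spinor genus in the genus of
$\calO$ contains $t(\calO)/\abs{\SG(\calO)}$ types.
\end{thm}

The proof in \cite{LX} begins by counting the fixed points of each element of the
central Picard group on $\Cl(\calO)$ and regrouping them by pointed CM orders. It
then adapts optimal spinor selectivity theory to restricted embeddings through a
chain of class fields. That theory is due to Maclachlan \cite{Maclachlan},
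Arenas, Arenas-Carmona and Contreras \cite{AAC}, Voight
\cite[Chapter~31]{Voight}, and Xue and Yu \cite{XY-sel}, following Chinburg and
Friedman \cite{CF}. The necessary local norm computations, the selectivity
theorem, the proof of the spinor trace formula and the masses of spinor classes
are taken from \cite{XY-sel,XY-trace}.

We assume none of these results. The main simplification is
Lemma~\ref{lem:key}: where $\grd(\calO)$ has even valuation, all optimal
embeddings of $B_\grp$ into $\calO_\grp$ are conjugate under the units of one
maximal order. This follows from a single congruence, which treats both Eichler
invariants $\pm1$ and all residue characteristics together. Globally, we count
stabilizers instead of fixed points, so nothing has to be regrouped. We also map
directly to $\SG(\calO)$, so spinor classes of ideals and representation fields
are not needed.

The global tools are classical. Restricted embeddings and the normalization
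\eqref{eq:B} come from K\"orner \cite{Korner}. The use of a finite group acting
on $\Cl(\calO)$ is shared with \cite{LX}, where it is traced to Vign\'eras. The
action of $\Pic(B)$ underlies Eichler's trace formula
\cite[\S30.4]{Voight}. The comparison of spinor genera by adelic translation goes
back to Kneser \cite{Kneser}, and is also the mechanism behind
\cite[Proposition~4.3]{XY-sel}.

Section~\ref{sec:local} lists the standard facts that we use and contains all the
local work. Sections~\ref{sec:aut} and~\ref{sec:pic} carry out the orbit counts
for arbitrary orders. Both theorems are deduced in Section~\ref{sec:final}.

\section{Preliminaries on residually unramified orders}\label{sec:local}

Besides the Skolem--Noether theorem and the local-global dictionary for lattices,
we use the following facts. See \cite{Vigneras,Voight} for the first three and
\cite{Lang} for the last.
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
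\item The numbers $h(\calO)$, $w_x$, $h(B)$, $w(B)$, $n_\grp(B,\lambda)$ and
$[\calN(\calO_\grp):F_\grp^\times\calO_\grp^\times]$ are finite.
\item\label{F:norm} We have $\Nr(D^\times)=F_+^\times$ and
$\Nr(\whD^\times)=\whF^\times$. A CM-extension of $F$ embeds into $D$ if it does
so at every finite place.
\item\label{F:mat} An order $M\subset D_\grp$ has unit discriminant if and only
if $M\simeq\Mat_2(O_{F_\grp})$, and then $\calN(M)=F_\grp^\times M^\times$.
\item\label{F:cft} For a CM-extension $K/F$, let
$\chi_\grp\colon F_\grp^\times\to\{\pm1\}$ be the character with kernel
$\Nm_{K/F}(K_\grp^\times)$. The character $\chi\coloneqq\prod_\grp\chi_\grp$ of
$\whF^\times$ has kernel $F_+^\times\Nm_{K/F}(\whK^\times)$, and $\chi(a)$ is the
sign of $\Nm_{F/\mathbb Q}(a)$ for $a\in F^\times$.
\end{enumerate}
By \ref{F:cft}, $s(B,\calO)=1$ if and only if $\chi\circ\Nr$ is trivial on
$\calN(\wcO)$.

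For the rest of this section fix $\grp$. Let $R\coloneqq O_{F_\grp}$, with
uniformizer $\pi$, valuation $v$ and residue field $\grk$. A bar denotes the
standard involution.

\begin{defn}\label{defn:ru}
The order $\calO_\grp$ is \emph{residually unramified} if its quotient by the
Jacobson radical is $\Mat_2(\grk)$, $\grk\times\grk$, or the quadratic field
extension of $\grk$. The order $\calO$ is residually unramified if every
$\calO_\grp$ is.
\end{defn}

The structure of these orders and of their normalizers is known
\cite{Brz-orders,Brz-aut}. We include a proof of what we need.

\begin{lem}\label{lem:structure}
Let $\calO_\grp$ be residually unramified.
\begin{enumerate}[label=\upshape(\arabic*),leftmargin=*]
\item We have $\calO_\grp=A\oplus Aj$, where $A=R[\theta]$ with
$\delta\coloneqq\theta-\bar\theta\in A^\times$, where $ja=\bar aj$ for all
$a\in A$, and where $c\coloneqq j^2\in R$ generates $\grd(\calO)_\grp$. Moreover,
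$j\in\calN(\calO_\grp)$ and $\Nr(A^\times)=R^\times$.
\item If $\grp\mid\grd(\calO)$, then
$[\calN(\calO_\grp):F_\grp^\times\calO_\grp^\times]=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\theta\in\calO_\grp$ whose image modulo the radical has a separable
quadratic minimal polynomial over $\grk$. That polynomial is the reduction of the
reduced characteristic polynomial of $\theta$, so $\delta^2\in R^\times$. Hence
$A$ is $R\times R$ or the ring of integers of the unramified quadratic extension,
and $\Nr(A^\times)=R^\times$.

Write $D_\grp=L\oplus Lj_0$, where $L=F_\grp[\theta]$ and conjugation by $j_0$
induces the involution of $L$. If $a+z\in\calO_\grp$ with $a\in L$ and
$z\in Lj_0$, then
\[
\delta z=\theta(a+z)-(a+z)\theta\in\calO_\grp .
\]
So $z\in\calO_\grp$ and $a\in A$. Fractional $A$-ideals are principal, so
$\calO_\grp\cap Lj_0=Aj$ for some $j\in L^\times j_0$, and $j$ visibly normalizes
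$A\oplus Aj$. The trace form has determinant $-c^2\delta^4$ on the basis
$1,\theta,j,\theta j$, which gives the discriminant.

(2) Now $\pi\mid c$, so the radical is $J=\pi A\oplus Aj$. The commutative
$\grk$-algebra $\calO_\grp/J=A/\pi A$ has two automorphisms. Conjugation by $j$
induces the nontrivial one, and $F_\grp^\times\calO_\grp^\times$ acts trivially.
It remains to show that any $g\in\calN(\calO_\grp)$ acting trivially lies in
$F_\grp^\times\calO_\grp^\times$.

Put $\theta'=g\theta g^{-1}$ and $u=\theta'-\bar\theta$. Then
$u\equiv\delta\pmod J$ is a unit. Also $\theta'u=u\theta$, because $\theta$ and
$\theta'$ have the same trace and norm. Hence $a=u^{-1}g$ commutes with $\theta$,
so $a\in L^\times$. From $(a/\bar a)j=aja^{-1}\in\calO_\grp$ we see that the norm
one element $a/\bar a$ lies in $A^\times$. If $L$ is split, this says that the
two components of $a$ have equal valuation, so $a\in F_\grp^\times A^\times$. If
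$L$ is a field, then $L^\times=F_\grp^\times A^\times$ anyway.
\end{proof}

Write $B_\grp=R[\xi]$. Let $\varphi\colon K_\grp\to D_\grp$ be an embedding that
maps $B_\grp$ into an order $M$, and let $i$ be the largest integer with
$\varphi(\xi)\in R+\pi^iM$. Then $\varphi^{-1}(M)/R$ is the saturation of
$B_\grp/R$ in the free $R$-module $M/R$, so
\begin{equation}\label{eq:index}
[\varphi^{-1}(M):B_\grp]=\abs{\grk}^{i}.
\end{equation}
The orders of $K_\grp$ form a chain, so $i$ determines $\varphi^{-1}(M)$. The
embedding is optimal if and only if $i=0$.

\begin{lem}[{\cite[Th\'eor\`eme~II.3.2]{Vigneras}}]\label{lem:companion}
If $M\simeq\Mat_2(R)$, then the optimal embeddings into $M$ of any order
$R[\xi]\subset K_\grp$ form exactly one $M^\times$-conjugacy class.
\end{lem}

\begin{proof}
They correspond to the matrices that have the characteristic polynomial of $\xi$
and are nonscalar modulo $\pi$. The companion matrix is one of these. Any other
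has a cyclic vector modulo $\pi$, hence one over $R$, and is therefore conjugate
to the companion matrix.
\end{proof}

\begin{lem}\label{lem:key}
Let $\calO_\grp=A\oplus Aj$ be as in Lemma~\ref{lem:structure}, and suppose that
$v(c)=2\ell$ is even. Then $M\coloneqq A\oplus A\pi^{-\ell}j$ is isomorphic to
$\Mat_2(R)$, and any two elements of $\Emb(B_\grp,\calO_\grp)$ are
$M^\times$-conjugate.
\end{lem}

\begin{proof}
As $(\pi^{-\ell}j)^2\in R^\times$, the lattice $M$ is an order of unit
discriminant, and \ref{F:mat} applies. Let $\varphi\in\Emb(B_\grp,\calO_\grp)$
and write
\[
\varphi(\xi)=r+u\theta+bj,\qquad r,u\in R,\quad b\in A.
\]
Optimality means that $u\in R^\times$ or $b\notin\pi A$. In either case, the
largest $i$ with $\varphi(\xi)\in R+\pi^iM$ is $i=\min(v(u),\ell)$. On the other
hand,
\begin{equation}\label{eq:congruence}
(\xi-\bar\xi)^2=(u\delta+2bj)^2=u^2\delta^2+4b\bar bc
\equiv u^2\delta^2\pmod{\pi^{2\ell}}.
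\end{equation}
Thus $2i=\min\big(v((\xi-\bar\xi)^2),2\ell\big)$ is independent of $\varphi$. By
\eqref{eq:index}, so is the order $\varphi^{-1}(M)$. Apply
Lemma~\ref{lem:companion} to this order.
\end{proof}

For an Eichler order, $M$ is the midpoint of the corresponding segment in the
Bruhat--Tits tree; compare \cite{AAC}. The following consequence takes the place
of the local results \cite[Proposition~31.5.7]{Voight} and
\cite[Lemma~2.14]{XY-sel}.

\begin{cor}\label{cor:sign}
Let $\calO_\grp$ be residually unramified and $K_\grp\subset D_\grp$. Suppose
that $\chi_\grp\circ\Nr$ is trivial on $\calN(\calO_\grp)$. Then $D_\grp$ is
split, and $\chi_\grp\circ\Nr$ is constant on
\[
\calE_\grp\coloneqq\{x\in D_\grp^\times\mid
K_\grp\cap x\calO_\grp x^{-1}=B_\grp\}.
\]
\end{cor}

\begin{proof}
If $K_\grp$ is split, then so is $D_\grp$, and $\chi_\grp=1$. Otherwise
$\chi_\grp\ne1$. It is trivial on $\Nr(A^\times)=R^\times$, so
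$\chi_\grp=(-1)^v$. It is trivial on $\Nr(j)=-c$, so $v(c)$ is even. By
Lemma~\ref{lem:key}, $D_\grp$ is split, and for $x,y\in\calE_\grp$ the embeddings
$k\mapsto x^{-1}kx$ and $k\mapsto y^{-1}ky$ are $M^\times$-conjugate. This means
that $y\in K_\grp^\times xM^\times$, and $\chi_\grp\circ\Nr$ is trivial on both
$K_\grp^\times$ and $M^\times$.
\end{proof}

\section{Counting types via automorphism groups}\label{sec:aut}

In this section and the next, $\calO$ is arbitrary. For an order $\calO'$ in its
genus we have $\Aut(\calO')=\calN(\calO')/F^\times$. Put
\begin{equation}\label{eq:kappa}
\kappa\coloneqq[\calN(\wcO):F^\times\wcO^\times]
=h(F)\prod_{\grp\mid\grd(\calO)}[\calN(\calO_\grp):F_\grp^\times\calO_\grp^\times].
\end{equation}
The equality follows from \ref{F:mat} by inserting the intermediate group
$\whF^\times\wcO^\times$.

\begin{lem}\label{lem:orbit}
For every $\calO'$ in the genus of $\calO$,
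\[
\sum_{[x]\in\Cl(\calO),\ \calO_x\simeq\calO'}\frac{\abs{\Aut(\calO_x)}}{w_x}
=\kappa.
\]
\end{lem}

\begin{proof}
The group $\calN(\wcO)/F^\times\wcO^\times$ acts on $\Cl(\calO)$ by right
multiplication, and the sum runs over one orbit. The stabilizer of $[x]$ is the
image of $\calN(\calO_x)$ under $d\mapsto x^{-1}dx$. This homomorphism has kernel
$F^\times\calO_x^\times$, so the stabilizer has order
$\abs{\Aut(\calO_x)}/w_x$. The orders of the stabilizers along an orbit add up to
the order of the group.
\end{proof}

\begin{lem}\label{lem:aut}
For every $x\in\whD^\times$,
\[
\abs{\Aut(\calO_x)}=1+\frac12\sum_{(B,\lambda)\in\scrB}
\abs{\REmb((B,\lambda),\calO_x)}.
\]
\end{lem}

\begin{proof}
For $\alpha\in\calN(\calO_x)\smallsetminus F^\times$, define fractional ideals
$\grc$ and $\wp$ of $F$ by
\[
F\alpha\cap\calO_x=\grc^{-1}\alpha,\qquad \Nr(\alpha)O_F=\grc^2\wp.
\]
Then $\grc^{-1}\alpha\calO_x$ is a primitive two-sided $\calO_x$-ideal of norm
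$\wp$. Conjugating it locally by $x$ shows that $\wp\in\nu(\calO)$. Since
$\Nr(\alpha)$ is totally positive, $\beta_{(\grc,\wp)}$ is defined whenever
$\grc\in\scrI$. Call $\alpha$ \emph{normalized} if
\[
\grc\in\scrI\qquad\text{and}\qquad\Nr(\alpha)\in\scrU\beta_{(\grc,\wp)}.
\]
Multiplying $\alpha$ by $a\in F^\times$ changes $(\grc,\wp,\Nr(\alpha))$ into
$(a\grc,\wp,a^2\Nr(\alpha))$. So the first condition can be met, and determines
$a$ up to a unit. The second can then be met, and determines $a$ up to sign.
Hence there are exactly $2(\abs{\Aut(\calO_x)}-1)$ normalized elements.

The CM order $B_\alpha\coloneqq F(\alpha)\cap\calO_x$ also meets $F\alpha$ in
$\grc^{-1}\alpha$. Thus $\grc$ is the only ideal $\gra$ for which
$\gra^{-1}\alpha B_\alpha$ is primitive, and $\alpha\in B_\alpha$ if
$\grc\in\scrI$. So $\alpha$ is normalized if and only if $(B_\alpha,\alpha)$ is a
pointed CM order satisfying \eqref{eq:B}. Such a pair is isomorphic to exactly
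one member of $\scrB$, by exactly one isomorphism. Therefore
$\varphi\mapsto\varphi(\lambda)$ is a bijection from
$\bigsqcup_{\scrB}\REmb((B,\lambda),\calO_x)$ onto the set of normalized
elements.
\end{proof}

\section{\texorpdfstring{Counting embeddings via the $\Pic(B)$-action}{Counting
embeddings via the Pic(B)-action}}\label{sec:pic}

Let $S$ be any quotient of the finite group
$\whF^\times/F_+^\times\Nr(\wcO^\times)$, and let $\sigma\colon\whD^\times\to S$
be the surjective homomorphism induced by $\Nr$. It is trivial on $D^\times$ and
on $\wcO^\times$. For $\tau\in S$ put
$\Cl_\tau\coloneqq\{[x]\in\Cl(\calO)\mid\sigma(x)=\tau\}$.

\begin{lem}\label{lem:mass}
For every $\tau\in S$ we have $\sum_{[x]\in\Cl_\tau}1/w_x=\Mass(\calO)/\abs S$.
\end{lem}

\begin{proof}
Let $\Gamma$ and $V$ be the images of $D^\times$ and $\wcO^\times$ in
$G\coloneqq\whD^\times/F^\times\whO_F^\times$. The subgroup $V$ is compact and
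open, $\abs{\Gamma\cap xVx^{-1}}=w_x$, and $\Gamma\bsh G/V=\Cl(\calO)$. So
$\Gamma$ is discrete and cocompact, and $\Gamma\bsh G$ carries a $G$-invariant
measure in which the image of $xV$ has volume $1/w_x$. The sum is the volume of
the fiber of $\sigma\colon\Gamma\bsh G\to S$ over $\tau$. Right translations
permute these fibers transitively.
\end{proof}

Let $(B,\lambda)$ be a pointed CM order whose fraction field $K$ embeds into $D$,
and fix an inclusion $K\subset D$. Put $S_K\coloneqq\sigma(\whK^\times)$ and
\[
\calE\coloneqq\{x\in\whD^\times\mid K\cap\calO_x=B\},\qquad
\calR\coloneqq\{x\in\calE\mid\lambda\in\calN(\calO_x)\}.
\]
Both sets are stable under $\whK^\times$ on the left and under $\calN(\wcO)$ on
the right. The map $\sigma$ sends each double coset in
$\Omega\coloneqq\whK^\times\bsh\calR/\wcO^\times$ onto a coset of $S_K$. Let
$\Omega_\tau=\Omega_\tau(B,\lambda)$ consist of those sent onto $\tau S_K$.

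\begin{prop}\label{prop:count}
We have $\abs\Omega=\prod_\grp n_\grp(B,\lambda)$, and for every $\tau\in S$,
\begin{equation}\label{eq:count}
\sum_{[x]\in\Cl_\tau}\frac{\abs{\REmb((B,\lambda),\calO_x)}}{w_x}
=\frac{h(B)}{w(B)}\cdot\frac{\abs{\Omega_\tau}}{\abs{S_K}}.
\end{equation}
If $\sigma(\whK^\times\calN(\wcO))=S$, then this sum is independent of $\tau$,
and so is the corresponding sum with $\Emb(B,\calO_x)$ in place of
$\REmb((B,\lambda),\calO_x)$.
\end{prop}

\begin{proof}
Put $Y\coloneqq K^\times\bsh\calR/\wcO^\times$. For $d\in D^\times$, we have
$dx\in\calR$ if and only if $k\mapsto d^{-1}kd$ belongs to
$\REmb((B,\lambda),\calO_x)$. Two such elements $dx$ and $d'x$ agree in $Y$ if
and only if $d'\in K^\times d\calO_x^\times$. By Skolem--Noether, the fiber of
$Y\to\Cl(\calO)$ over $[x]$ is therefore
$\REmb((B,\lambda),\calO_x)/\calO_x^\times$. An embedding $\varphi$ has
stabilizer $\varphi(B^\times)$ in $\calO_x^\times$, so its conjugacy class has
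$w_x/w(B)$ elements. The left side of \eqref{eq:count} is thus
\[
\abs{\{y\in Y\mid\sigma(y)=\tau\}}/w(B).
\]

The group $\whK^\times$ acts on $Y$ with orbit set $\Omega$. The class of
$x\in\calR$ has stabilizer
$K^\times(\whK^\times\cap x\wcO^\times x^{-1})=K^\times\whB^\times$, so every
orbit is a copy of $\whK^\times/K^\times\whB^\times=\Pic(B)$. As
$\sigma(ky)=\sigma(k)\sigma(y)$, an orbit has $h(B)/\abs{S_K}$ points over $\tau$
if it belongs to $\Omega_\tau$, and none otherwise. This proves \eqref{eq:count}.

Membership in $\calR$ is given by the local conditions $x_\grp\in\calR_\grp$,
where
$\calR_\grp\coloneqq\{x\in\calE_\grp\mid x^{-1}\lambda x\in\calN(\calO_\grp)\}$.
For almost all $\grp$ we have $1\in\calR_\grp$ and $\grp\nmid\grd(\calO)$, and
then $\calR_\grp=\calE_\grp=K_\grp^\times\calO_\grp^\times$ by
Lemma~\ref{lem:companion}. Hence
\begin{equation}\label{eq:product}
\Omega=\prod_\grp K_\grp^\times\bsh\calR_\grp/\calO_\grp^\times.
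\end{equation}
By Skolem--Noether again, the factor at $\grp$ has $n_\grp(B,\lambda)$ elements.

Finally, $\Omega_\tau$ depends only on $\tau S_K$, and right multiplication by
$g\in\calN(\wcO)$ maps it bijectively onto $\Omega_{\tau\sigma(g)}$. This gives
the independence of $\tau$. For $\Emb(B,\calO_x)$, use $\calE$ in place of
$\calR$.
\end{proof}

\section{Proofs of the formula and of the divisibility results}\label{sec:final}

Suppose that $S$ is a quotient of $\SG(\calO)$, so that $\sigma$ is defined on
$\Tp(\calO)$. Let $t_\tau$ be the number of types over $\tau$. Summing
Lemma~\ref{lem:orbit} over these types gives
$\kappa t_\tau=\sum_{[x]\in\Cl_\tau}\abs{\Aut(\calO_x)}/w_x$. We insert
Lemma~\ref{lem:aut}, and then apply Lemma~\ref{lem:mass} and
Proposition~\ref{prop:count}. The result, valid for every order $\calO$, is
\begin{equation}\label{eq:master}
\kappa\abs S\,t_\tau=\Mass(\calO)+\frac12
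\sum_{\substack{(B,\lambda)\in\scrB\\ K\hookrightarrow D}}
\frac{h(B)}{w(B)}\,[S:S_K]\,\abs{\Omega_\tau(B,\lambda)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $S=\SG(\calO)$. Then $t_1=t_\sg(\calO)$. We have $\kappa\abs S=C(\calO)$ by
\eqref{eq:kappa} and Lemma~\ref{lem:structure}(2), and $[S:S_K]=2^{s(B,\calO)}$
by \ref{F:cft}.

Let $(B,\lambda)\in\scrB$ and $\grp\nmid\grd(\calO)$. By \ref{F:mat}, every ideal
in $\nu(\calO)$ is prime to $\grp$. So if $a$ generates $\gra_\grp$, then
\eqref{eq:B} shows that $\lambda/a$ is an element of $B_\grp$ of unit norm. Thus
$\lambda\in F_\grp^\times B_\grp^\times$, every optimal embedding at $\grp$ is
restricted, and $n_\grp(B,\lambda)=1$ by Lemma~\ref{lem:companion}. The product
in \eqref{eq:main} may therefore be taken over all $\grp$. By \ref{F:norm} it
vanishes if $K$ does not embed into $D$, and otherwise it equals $\abs\Omega$. To
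deduce \eqref{eq:main} from \eqref{eq:master}, it remains to prove
\begin{equation}\label{eq:allornothing}
\abs{\Omega_1}=\Delta(B,\calO)\abs\Omega.
\end{equation}

The set $\sigma(\calE)$ is a union of cosets of $S_K$, and we claim that it
contains at most one. This is clear if $s(B,\calO)=0$. If $s(B,\calO)=1$, then
$\chi$ is a character of $S$ with kernel $S_K$, and
$\chi(\Nr(x))=\prod_\grp\chi_\grp(\Nr(x_\grp))$ is constant on $\calE$ by
Corollary~\ref{cor:sign}. This proves the claim. By Skolem--Noether,
$\Delta(B,\calO)=1$ if and only if $1\in\sigma(\calE)$. In that case
$\sigma(\calE)=S_K$, and otherwise $\sigma(\calE)$ is disjoint from $S_K$. Since
$\calR\subseteq\calE$, we obtain \eqref{eq:allornothing}.

If $D$ ramifies at a finite place, then $s(B,\calO)=0$ whenever $K$ embeds into
$D$, by Corollary~\ref{cor:sign}. Then $S_K=S$ and $\Omega_\tau=\Omega$ for all
$\tau$, and \eqref{eq:master} gives the remaining assertions.
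\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:div}]
In case (i) let $S$ be $\WSG(\calO)$ or $\Cl(O_F)$. In case (ii) let $S$ be
$\SG(\calO)$ or the narrow class group $\Cl^+(O_F)$. In each case
$\sigma(\whK^\times\calN(\wcO))=S$ for every CM-extension $K\subset D$. Indeed,
$F_+^\times\Nm_{K/F}(\whK^\times)=\ker\chi$ has index two in $\whF^\times$. In
case (i), $\chi$ is nontrivial on $F^\times$, which has trivial image in $S$. In
case (ii), $\chi$ is nontrivial on $\Nr(\calN(\wcO))$ by
Corollary~\ref{cor:sign}. So the sums in Proposition~\ref{prop:count} are
independent of $\tau$.

For $S=\WSG(\calO)$ or $\SG(\calO)$, it follows that the right side of
\eqref{eq:master} is independent of $\tau$. Hence $t(\calO)=\abs S\,t_1$.

Now let $S=\Cl(O_F)$ or $\Cl^+(O_F)$. By definition, the diagonal entry of
$\grB(\calO,\grn)$ at the ideal $I=D\cap x\wcO$ counts the ideals
$\alpha I\subseteq I$ of reduced norm $\grn\Nr(I)$, with $\alpha\in D^\times$. It
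therefore equals
\[
\abs{X_x/\calO_x^\times}=\frac{\abs{X_x/O_F^\times}}{w_x},\qquad\text{where }
X_x\coloneqq\{\alpha\in\calO_x\mid\Nr(\alpha)O_F=\grn\}.
\]
We may assume that $\grn=bO_F$ with $b\in F_+^\times$, since otherwise the trace
is zero. Each $O_F^\times$-orbit in $X_x$ has exactly two elements with norm in
$\scrU b$. The number $e\in\{0,1\}$ of central orbits is independent of $x$.
Sorting the noncentral elements $\alpha$ by $(F(\alpha)\cap\calO_x,\alpha)$ gives
\[
\abs{X_x/O_F^\times}=e+\frac12\sum_{(B,\lambda)}\abs{\Emb(B,\calO_x)},
\]
where $(B,\lambda)$ runs over the finitely many isomorphism classes of pointed CM
orders with $\Nm_{K/F}(\lambda)\in\scrU b$. By Lemma~\ref{lem:mass} and
Proposition~\ref{prop:count}, the diagonal entries indexed by $\Cl_\tau$ add up
to an integer independent of $\tau$. So $\abs S$ divides the trace.
\end{proof}

\begin{rem}
Equation \eqref{eq:master} also computes $t_\sg(\calO)$ when $\calO$ is not
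residually unramified. For $K\subset D$ with $s(B,\calO)=1$, put
\[
n^\chi(B,\lambda)\coloneqq\prod_\grp\
\sum_{x\in K_\grp^\times\bsh\calR_\grp/\calO_\grp^\times}\chi_\grp(\Nr(x)),
\]
a product in which almost all factors are $1$. Take $S=\SG(\calO)$. Then
$\Omega_1$ is the part of $\Omega$ on which $\chi\circ\Nr=1$, so
\eqref{eq:product} gives $2\abs{\Omega_1}=\abs\Omega+n^\chi(B,\lambda)$. Setting
$n^\chi(B,\lambda)\coloneqq0$ when $s(B,\calO)=0$, we find that for every order
$\calO$,
\[
\kappa\abs{\SG(\calO)}\,t_\sg(\calO)=\Mass(\calO)+\frac12
\sum_{\substack{(B,\lambda)\in\scrB\\ K\hookrightarrow D}}\frac{h(B)}{w(B)}
\Big(\prod_\grp n_\grp(B,\lambda)+n^\chi(B,\lambda)\Big).
\]
Twisted local products of this kind are familiar from the representation numbers
of ternary spinor genera; see Schulze-Pillot \cite{SP} and Snitz \cite{Snitz}.
\end{rem}

\end{document}
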